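\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\D}{\mathbb D}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\B}{\mathrm B}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\title[Elementary proofs for Hilbert matrix norms]{Hilbert matrix norms on weighted Bergman spaces: an elementary disproof of the beta formula and a short proof for even exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Hcal$ be the Hilbert matrix operator on the weighted Bergman space $A^p_\alpha$, and put $a=(\alpha+2)/p$. Wulan, Zhou and Zhu showed that the conjectured identity $\norm{\Hcal}=\pi/\sin(\pi a)$ is false for $a=0.800001$ and every real $p\ge1100000$. Their proof relies on a hypergeometric connection formula and a machine-certified interval computation. We prove the same theorem in about a page by replacing a concave function with its chord. All the arithmetic can be done by hand. The same estimate disproves the identity for each $a\in[3/4,1)$ once $p$ is large.

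We also give one short argument for the even-exponent cases in which those authors established the identity, including all admissible weights for $p=2,4,6,8,10$.
\end{abstract}

\maketitle

\section{Introduction and main results}

Write $\mathrm dA$ for area measure on the unit disk $\D$, scaled to have mass one. For $\alpha>-1$, the weighted Bergman space $A^p_\alpha$ consists of the analytic functions on $\D$ with
\[
 \norm f^p=(\alpha+1)\int_\D|f(z)|^p(1-|z|^2)^\alpha\dd A(z)<\infty .
\]
The Hilbert matrix $\bigl((n+k+1)^{-1}\bigr)_{n,k\ge0}$, acting on Taylor coefficients, gives the operator
\[
 \Hcal f(z)=\int_0^1\frac{f(t)}{1-tz}\dd t .
\]
We call $(p,\alpha)$ admissible if $1<\alpha+2<p$, which is the range where $\Hcal$ is bounded on $A^p_\alpha$. Throughout, $a=(\alpha+2)/p$, and for $0<b<1$ we abbreviate
\[
 \B_b=\B(b,1-b)=\int_0^\infty\frac{u^{-b}}{1+u}\dd u=\frac{\pi}{\sin(\pi b)} .
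\]

Karapetrovi\'c \cite[Theorem 1.1]{K18} proved that
\begin{equation}\label{eq:lower}
 \norm{\Hcal}_{A^p_\alpha\to A^p_\alpha}\ge\B_a\qquad\text{for all admissible }(p,\alpha),
\end{equation}
and conjectured the beta formula
\begin{equation}\label{eq:beta}
 \norm{\Hcal}_{A^p_\alpha\to A^p_\alpha}=\B_a .
\end{equation}
The unweighted case is due to Dostani\'c, Jevti\'c and Vukoti\'c \cite{DJV} for $p\ge4$ and to Bo\v zin and Karapetrovi\'c \cite{BK} for $2<p<4$. Successively larger weighted ranges were obtained in \cite{K18,LMW21,K21,Dai24,BTW}. Wulan, Zhou and Zhu \cite{WZZ} then proved \eqref{eq:beta} for further even exponents and showed that it is false in general.

Their counterexample applies $\Hcal$ to $(1-z^2)^{-4/5}$ and evaluates the result at one point near $1$. We keep that idea, which is theirs. The difficulty is that the value obtained exceeds the beta constant by only about one part in $10^4$. In \cite{WZZ} this is detected by writing the value in terms of hypergeometric functions, applying the Gauss connection formula, and enclosing three series with a computer script. Here a substitution turns the value into a perturbed beta integral. A chord bound then splits off the beta constant exactly, so that only a rough estimate of the remainder is needed.

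The quantity in question also governs the norm of $\Hcal$ on Korenblum spaces, studied by Lindstr\"om, Miihkinen and Wikman \cite{LMW19} and by Dai \cite{Dai22}. A comparison of a fractional power with a linear term, similar to the one below, is made asymptotically for Bloch-type spaces in \cite{CLLY}.

\subsection{Main results}
The principal result is \cite[Theorem 1.1]{WZZ}, with its original constants.

\begin{theorem}\label{thm:counter}
Let $a_0=800001/1000000$. For every real $p\ge1100000$, the pair $(p,\alpha_p)$ with $\alpha_p=a_0p-2$ is admissible, and
\[
 \norm{\Hcal}_{A^p_{\alpha_p}\to A^p_{\alpha_p}}>\B(a_0,1-a_0).
\]
Thus \eqref{eq:beta} fails at this weight for all even $p=2m$ with $m\ge550000$.
\end{theorem}

The proof extends from one ray to an interval of rays.

\begin{theorem}\label{thm:rays}
Suppose that $0<a<1$ and $a4^a>2$; this holds for all $a\in[3/4,1)$. Then $\norm{\Hcal}_{A^p_{ap-2}\to A^p_{ap-2}}>\B_a$ for all sufficiently large real $p$.
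\end{theorem}

The last statement combines \cite[Theorems 1.2--1.4]{WZZ}. It is independent of the first two.

\begin{theorem}\label{thm:even}
Let $p=2m$ with $m$ a positive integer, and let $(p,\alpha)$ be admissible. Then \eqref{eq:beta} holds if $a\le m/(2m-1)$, and also if $m\le5$.
\end{theorem}

For this theorem we borrow from \cite{WZZ} the passage to $f^m$, the Schur weight $(m)_j/j!$, and the reduction to a single moment by one change of sign. The linearization \eqref{eq:target} goes back to \cite{Dai24,BTW}. The new ingredient is that the remaining moment is log-convex in $a$. A table of eight rational numbers then replaces the trigonometric inequalities and Bernstein certificates of \cite{WZZ}. The case $p=2$ no longer needs its own proof.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} collects standard facts, and Section \ref{sec:even} proves Theorem \ref{thm:even}. Section \ref{sec:counter} proves Theorems \ref{thm:counter} and \ref{thm:rays}. It uses nothing from the preceding sections except the point estimate \eqref{eq:point}, and can be read first. Section \ref{sec:scope} states what is left open.

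\section{Preliminaries and the reduction to composition operators}\label{sec:prelim}

\subsection{Point evaluation}
If $\sigma$ is an automorphism of $\D$, a change of variables shows that $f\mapsto(\sigma')^a f\circ\sigma$ is an isometry of $A^p_\alpha$. Combined with the sub-mean value inequality $|f(0)|\le\norm f$, this gives the classical estimate (see \cite{V})
\begin{equation}\label{eq:point}
 (1-|z|^2)^a|f(z)|\le\norm f,\qquad z\in\D .
\end{equation}
Since $a<1$, the integral defining $\Hcal f(z)$ converges absolutely and depends continuously on $f\in A^p_\alpha$. By density and Fatou's lemma, upper bounds for $\Hcal$ need only be proved on polynomials.

\subsection{Weighted compositions}
For $0<y<1$ put
\[
 \phi_y(z)=\frac{y}{1-(1-y)z},\qquad
 T_yf(z)=\frac{f(\phi_y(z))}{1-(1-y)z},\qquad
 \psi(y)=y^{a-1}(1-y)^{-a}.
\]
Integrating along the path $t=\phi_y(z)$ gives the representation $\Hcal f=\int_0^1T_yf\dd y$ of Diamantopoulos and Siskakis \cite{DS}. As $\int_0^1\psi=\B_a$, H\"older's inequality yields
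\[
 |\Hcal f|^p\le\B_a^{p-1}\int_0^1\psi(y)^{1-p}|T_yf|^p\dd y .
\]
In view of \eqref{eq:lower}, formula \eqref{eq:beta} therefore holds as soon as every polynomial $f$ satisfies
\begin{equation}\label{eq:target}
 \int_0^1\psi(y)^{1-p}\norm{T_yf}^p\dd y\le\B_a\norm f^p .
\end{equation}

For $a\le1/2$ the beta formula is known \cite{K18,Dai24}, and \eqref{eq:target} can be seen as follows. Every linear fractional self-map $\phi$ of $\D$ satisfies $\norm{(\phi')^af\circ\phi}\le\norm f$. Indeed, if $\phi(\D)$ is relatively compact in $\D$, then $\phi$ is composed of two automorphisms and a dilation $z\mapsto rz$ with $r<1$, and each of these has the stated property. In general, apply this to $\phi(rz)$ and let $r\uparrow1$. Now
\[
 T_yf=\psi(y)\,\phi_y^{1-2a}\,(\phi_y')^a\,f\circ\phi_y
\]
and $|\phi_y|^{1-2a}\le1$. Hence $\norm{T_yf}\le\psi(y)\norm f$, which gives \eqref{eq:target}.

\section{Proof of the even-exponent theorem}\label{sec:even}

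Let $p=2m$ and $a>1/2$. We write $(c)_n=\Gamma(c+n)/\Gamma(c)$ and
\[
 \gamma=2ma,\qquad \lambda=m-1+a,\qquad \nu=(2m-1)a-m .
\]
Let $\mu$ be the probability measure on $(0,1)$ given by
\[
 \mathrm d\mu(s)=\frac{s^{m-1}(1-s)^{\gamma-m-1}}{\B(m,\gamma-m)}\dd s ,
\]
and put
\[
 \Lambda(s)=s^{-\nu}\int_0^1\frac{u^{a-1}(1-u)^{m-1}}{(1-su)^{\lambda}}\dd u,\qquad 0<s\le1 .
\]
Note that $\Lambda(1)=\B_a$.

\subsection{Reduction to one variable}

\begin{lemma}\label{lem:U}
For each polynomial $f$ there is a nonnegative nondecreasing polynomial $U$ on $[0,1]$ such that
\[
 \norm f^p=\int U\dd\mu,\qquad
 \int_0^1\psi(y)^{1-p}\norm{T_yf}^p\dd y\le\int U\Lambda\dd\mu .
\]
\end{lemma}

\begin{proof}
Let $h_n=(m)_n/n!$. The $n$th moment of $\mu$ is $(m)_n/(\gamma)_n$, so
\[
 \norm{z^n}^2_{A^2_\alpha}=\frac{n!}{(\gamma)_n}=\frac1{h_n}\int s^n\dd\mu(s).
\]
Write $f^m=\sum_jc_jz^j$ and set $U(s)=\sum_j|c_j|^2s^j/h_j$. Then $\norm f^p=\norm{f^m}_{A^2_\alpha}^2=\int U\dd\mu$.

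The $n$th Taylor coefficient of $(T_yf)^m$ is $\sum_jM_{nj}c_j$, where
\[
 M_{nj}=\frac{(m+j)_n}{n!}y^j(1-y)^n,\qquad
 \sum_nM_{nj}\tau^n=\frac{\phi_y(\tau)^j}{(1-(1-y)\tau)^m}.
\]
Since $(m)_j(m+j)_n=(m)_n(m+n)_j$, the binomial series gives $\sum_jM_{nj}h_j=(1-y)^{-m}h_n$. By Cauchy--Schwarz,
\[
 \frac1{h_n}\Bigl|\sum_jM_{nj}c_j\Bigr|^2\le(1-y)^{-m}\sum_jM_{nj}\frac{|c_j|^2}{h_j}.
\]
Multiply by $\tau^n$, sum over $n$, and integrate against $\mu$. This gives
\[
 \norm{T_yf}^p\le(1-y)^{-m}\int_0^1\frac{U(\phi_y(\tau))}{(1-(1-y)\tau)^m}\dd\mu(\tau)
 =\psi(y)^p\int_y^1U(s)\,s^{1-\gamma}\Bigl(\frac{s-y}{1-y}\Bigr)^{m-1}\dd\mu(s).
\]
The equality is the substitution $s=\phi_y(\tau)$, for which
\[
 \tau=\frac{s-y}{s(1-y)},\qquad 1-\tau=\frac{y(1-s)}{s(1-y)},\qquad \mathrm d\tau=\frac{y\dd s}{s^2(1-y)} .
\]
Finally, multiply by $\psi(y)^{1-p}$, integrate in $y$, exchange the integrals, and put $y=su$.
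\end{proof}

If $a\le m/(2m-1)$, then $\nu\le0$, so $\Lambda$ is increasing and $\Lambda\le\Lambda(1)=\B_a$. Lemma \ref{lem:U} now gives \eqref{eq:target}. This proves the first assertion of Theorem \ref{thm:even}, and with it the whole case $m=1$.

\subsection{The remaining moment}
Let $m\ge2$ and $a>a_*:=m/(2m-1)$. Each function $s\mapsto s^{-\nu}(1-su)^{-\lambda}$ is log-convex, so $\Lambda$ is convex. Thus $\{\Lambda\le\B_a\}$ is an interval containing $1$; call its left endpoint $s_0$. Then $(U-U(s_0))(\Lambda-\B_a)\le0$, and consequently
\[
 \int U\,(\Lambda-\B_a)\dd\mu\le U(s_0)\,(Q(a)-\B_a),\qquad\text{where } Q(a)=\int\Lambda\dd\mu .
\]
The next lemma therefore gives \eqref{eq:target} and completes the proof of Theorem \ref{thm:even}.

\begin{lemma}
If $2\le m\le5$ and $a_*\le a<1$, then $Q(a)\le\B_a$.
\end{lemma}

\begin{proof}
The definition of $Q$ also makes sense at $a=1$. Expanding $(1-su)^{-\lambda}$, we find
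\begin{equation}\label{eq:series}
 \Lambda(s)=(m-1)!\sum_{n\ge0}\frac{(\lambda)_n\,s^{n-\nu}}{n!\,(a+n)_m}
 =\frac{(m-1)!}{(a)_m}\sum_{n\ge0}\frac{\lambda}{\lambda+n}\,\frac{(a)_n}{n!}\,s^{n-\nu}.
\end{equation}
Termwise integration of the first series gives
\[
 Q(a)=\frac{\Gamma(2ma)}{\Gamma(m-1+a)}\sum_{n\ge0}\frac{\Gamma(m+n-\nu)}{n!\,(a+n)_m\,(\lambda+n)} .
\]
Each summand is log-convex in $a$, because $\lambda$ and $\nu$ are affine in $a$. So is the prefactor, whose logarithm has second derivative
\[
 \sum_{k\ge0}\Bigl[\Bigl(a+\frac k{2m}\Bigr)^{-2}-(a+m-1+k)^{-2}\Bigr]\ge0 .
\]
Hence $Q$ is log-convex on $[a_*,1]$.

Next, replace $\lambda/(\lambda+n)$ by $1$ in the second series of \eqref{eq:series}, which then sums to $s^{-\nu}(1-s)^{-a}$. Since $\gamma-m=a+\nu$, integration gives
\[
 Q(a)\le\B(m-\nu,\nu)\,\frac{(a+\nu)_m}{(a)_m}\qquad(\nu>0).
\]
Put $x=(2m-1)(1-a)=m-1-\nu$. For integer $x$ this upper bound is rational:
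\[
\renewcommand{\arraystretch}{2.2}
\begin{array}{c|ccc}
 m & x=0 & x=1 & x=2\\ \hline
 2 & 3 & & \\
 3 & 5 & \dfrac{19}{8}<3 & \\
 4 & \dfrac{35}{3} & \dfrac{34\cdot41}{6\cdot6\cdot13}<3 & \\
 5 & \dfrac{63}{2} & \dfrac{53\cdot62\cdot71}{12\cdot8\cdot17\cdot26}<6 & \dfrac{52\cdot61}{12\cdot7\cdot16}<3
\end{array}
\]
The last entry of each row is at most $3<\B_{a_*}$. Also $Q(a_*)\le\B_{a_*}$, since $\Lambda\le\B_{a_*}$ when $\nu=0$. By convexity, $Q(a)\le\B_{a_*}\le\B_a$ for $a$ between $a_*$ and the point of that last entry.

Two ranges remain. Since $\B_a\ge1/(1-a)=(2m-1)/x$, it suffices to show there that $xQ\le2m-1$.
\begin{itemize}
\item Let $m\in\{3,4,5\}$ and $0<x\le1$. By the table, $Q/(2m-1)$ is at most $4$ at $x=0$ and at most $2/3$ at $x=1$. Log-convexity gives $xQ/(2m-1)\le4x\,6^{-x}\le4/(e\log6)<1$.
\item Let $m=5$ and $1\le x\le2$. Convexity gives $xQ\le x(9-3x)\le27/4<9$.\qedhere
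\end{itemize}
\end{proof}

\section{The failure half-line}\label{sec:counter}

For $1/2\le b<1$ and $0<\rho<1$, define
\[
 \Phi_b(\rho)=\int_0^1\Bigl(\frac{1+w}{1+\rho}\Bigr)^{2b-1}\Bigl(\frac\rho w\Bigr)^b\frac{\mathrm dw}{w+\rho}.
\]
Without the first factor, and taken over $(0,\infty)$, this integral would equal $\B_b$. We will see that the first factor can gain more than the truncation loses.

\subsection{The test function}

\begin{lemma}\label{lem:test}
Let $1/2\le b<a<1$, $\delta=a-b$ and $p>1/\delta$. For $0<\rho<1$,
\[
 \norm{\Hcal}_{A^p_{ap-2}\to A^p_{ap-2}}\ge\Bigl(\delta-\frac1p\Bigr)^{1/p}\rho^{\delta}\,\Phi_b(\rho).
\]
\end{lemma}

\begin{proof}
Take $f(z)=(1-z^2)^{-b}$. From $|f(z)|\le(1-|z|^2)^{-b}$ we get
\[
 \norm f^p\le(ap-1)\int_0^1s^{\delta p-2}\dd s=\frac{ap-1}{\delta p-1}\le\Bigl(\delta-\frac1p\Bigr)^{-1}.
\]
Put $r=(1-\rho)/(1+\rho)$, and substitute $t=(1-w)/(1+w)$ in the integral for $\Hcal f(r)$. Since
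\[
 1-r^2=\frac{4\rho}{(1+\rho)^2},\qquad 1-t^2=\frac{4w}{(1+w)^2},\qquad
 \frac{|\mathrm dt|}{1-rt}=\frac{1+\rho}{1+w}\,\frac{\mathrm dw}{w+\rho},
\]
we obtain $(1-r^2)^b\,\Hcal f(r)=\Phi_b(\rho)$. As $1-r^2\ge\rho$, the point estimate \eqref{eq:point} gives $\norm{\Hcal f}\ge\rho^\delta\Phi_b(\rho)$.
\end{proof}

\subsection{The chord estimate}

\begin{lemma}\label{lem:chord}
If $0\le\kappa\le2^{2b-1}-1$, then
\[
 \bigl(1+(2b-1)\rho\bigr)\,\Phi_b(\rho)\ge(1-\kappa\rho)\,\B_b+\Bigl(\frac{\kappa}{1-b}-\frac1b\Bigr)\rho^b .
\]
\end{lemma}

\begin{proof}
The concave function $(1+w)^{2b-1}$ lies below its tangent at $0$ and above its chord over $[0,1]$. Thus $(1+\rho)^{2b-1}\le1+(2b-1)\rho$, and
\[
 (1+w)^{2b-1}\ge1+\kappa w=(1-\kappa\rho)+\kappa(w+\rho),\qquad0\le w\le1 .
\]
The left side of the claimed inequality is therefore at least
\[
 (1-\kappa\rho)\int_0^1\Bigl(\frac\rho w\Bigr)^b\frac{\mathrm dw}{w+\rho}+\frac{\kappa\rho^b}{1-b}.
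\]
The integral here falls short of $\B_b$ by at most $\int_1^\infty\rho^bw^{-b-1}\dd w=\rho^b/b$. Since $0<1-\kappa\rho\le1$, the lemma follows.
\end{proof}

\subsection{Choice of the parameters}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
The pair is admissible because $1<a_0p<p$. Take
\[
 b=\frac45,\qquad\delta=10^{-6},\qquad\kappa=\frac12,\qquad\rho=6^{-5}=\frac1{7776}.
\]
This $\kappa$ is allowed because $(3/2)^5<2^3$, and $\rho$ is chosen so that $\rho^b=6\rho$. From $\sin\theta>\theta-\theta^3/6$ and $\pi^2<10$ we get $\B_b=\pi/\sin(\pi/5)<75/14$. Hence the last term in Lemma \ref{lem:chord} is $\frac{15}2\rho>\frac75\rho\,\B_b$, and that lemma gives
\[
 \frac{\Phi_b(\rho)}{\B_b}>\frac{1+0.9\rho}{1+0.6\rho}=1+\frac1{25922}>e^{1/26000}>e^{38\delta}.
\]

Three losses must be set against this gain. First, $p\ge1.1/\delta$ implies $\delta-1/p\ge\delta/11>e^{-17}$, so
\[
 (\delta-1/p)^{1/p}>e^{-17/p}>e^{-16\delta}.
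\]
Second, $7776<e^9$, so $\rho^\delta>e^{-9\delta}$. (Both bounds on powers of $e$ follow from $e^2>7$ and $e^3>20$.) Third, for $b\le x\le a_0$,
\[
 \frac{\mathrm d}{\mathrm dx}\log\B_x=\pi\cot\bigl(\pi(1-x)\bigr)\le\frac1{1-x}<6,
\]
so $\B_b>e^{-6\delta}\B_{a_0}$. Lemma \ref{lem:test} now yields
\[
 \norm{\Hcal}_{A^p_{\alpha_p}\to A^p_{\alpha_p}}>e^{(38-16-9-6)\delta}\,\B_{a_0}>\B_{a_0}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rays}]
The hypothesis $a4^a>2$ forces $a>1/2$. It says exactly that the coefficient of $\rho^a$ in Lemma \ref{lem:chord} is positive for $b=a$ and $\kappa=2^{2a-1}-1$. Since $\rho=o(\rho^a)$ as $\rho\downarrow0$, we can fix $\rho$ with $\Phi_a(\rho)>\B_a$. Lemma \ref{lem:test} with $b=a-2/p$ bounds the norm from below by $(\rho^2/p)^{1/p}\,\Phi_{a-2/p}(\rho)$. By dominated convergence, this tends to $\Phi_a(\rho)$ as $p\to\infty$.
\end{proof}

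\section{Scope of the arguments}\label{sec:scope}

Neither the threshold in Theorem \ref{thm:counter} nor the condition in Theorem \ref{thm:rays} is claimed to be sharp. The full range of weights for $p=12$, left open in \cite{WZZ}, is not settled here. The conditional criterion \cite[Theorem 1.5]{WZZ}, which concerns extremizers of finite sections, is neither used nor reproved.

\begin{thebibliography}{99}

\bibitem{BTW} G. Bao, L. Tian and H. Wulan, \emph{The norm of the Hilbert matrix operator on Bergman spaces}, arXiv:2601.13672 (2026).

\bibitem{BK} V. Bo\v zin and B. Karapetrovi\'c, \emph{Norm of the Hilbert matrix on Bergman spaces}, J. Funct. Anal. \textbf{274} (2018), 525--543.

\bibitem{CLLY} P. Cui, Z. Lin, Y. Lu and S. Ye, \emph{Norms of the Hilbert matrix operator on some analytic function spaces}, arXiv:2609.27812 (2026).

\bibitem{Dai22} J. Dai, \emph{Norm of the Hilbert matrix operator on the Korenblum space}, J. Math. Anal. Appl. \textbf{514} (2022).

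\bibitem{Dai24} J. Dai, \emph{On the norm of the Hilbert matrix operator on weighted Bergman spaces}, J. Funct. Anal. \textbf{287} (2024).

\bibitem{DS} E. Diamantopoulos and A. G. Siskakis, \emph{Composition operators and the Hilbert matrix}, Studia Math. \textbf{140} (2000), 191--198.

\bibitem{DJV} M. Dostani\'c, M. Jevti\'c and D. Vukoti\'c, \emph{Norm of the Hilbert matrix on Bergman and Hardy spaces and a theorem of Nehari type}, J. Funct. Anal. \textbf{254} (2008), 2800--2815.

\bibitem{K18} B. Karapetrovi\'c, \emph{Norm of the Hilbert matrix operator on the weighted Bergman spaces}, Glasg. Math. J. \textbf{60} (2018), 513--525.

\bibitem{K21} B. Karapetrovi\'c, \emph{Hilbert matrix and its norm on weighted Bergman spaces}, J. Geom. Anal. \textbf{31} (2021), 5909--5940.

\bibitem{LMW19} M. Lindstr\"om, S. Miihkinen and N. Wikman, \emph{Norm estimates of weighted composition operators pertaining to the Hilbert matrix}, Proc. Amer. Math. Soc. \textbf{147} (2019), 2425--2435.

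\bibitem{LMW21} M. Lindstr\"om, S. Miihkinen and N. Wikman, \emph{On the exact value of the norm of the Hilbert matrix operator on weighted Bergman spaces}, Ann. Fenn. Math. \textbf{46} (2021), 201--224.

\bibitem{V} D. Vukoti\'c, \emph{A sharp estimate for $A^p_\alpha$ functions in $\mathbb C^n$}, Proc. Amer. Math. Soc. \textbf{117} (1993), 753--756.

\bibitem{WZZ} H. Wulan, M. Zhou and J.-F. Zhu, \emph{Hilbert matrix norms on weighted Bergman spaces: even exponents and a counterexample to the beta formula}, arXiv:2607.23540 (2026).

\end{thebibliography}

\end{document}
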